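\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}

\newcommand{\setE}{\mathsf{E}}
\newcommand{\setF}{\mathsf{F}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
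\newtheorem{remark}[theorem]{Remark}

\title{Tail measures, spectral tail processes and their\\ stationary realization: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dombry, Hashorva and Soulier proved that shift-invariant tail measures are in bijection with the
laws of normalized processes satisfying the time change formula, and that each of them arises from
a stationary regularly varying time series. We give short proofs of both statements in their
original generality. The time change formula says exactly that certain explicit measures agree
where their domains overlap, so the tail measure is obtained by gluing them. The regular variation
of the time series follows by dominated convergence from one identity for Poisson processes.
\end{abstract}

\section{Introduction}

The extremes of a stationary regularly varying time series can be described in two ways. The
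spectral tail process of \citet{BS09} gives the shape of the series when it is large at time zero,
and it obeys an identity known as the time change formula. The tail measure of \citet{OS12} is a
homogeneous, shift-invariant measure on the space of sequences; see also \citet{SZM17}. The tail
measure determines the spectral tail process, and its invariance implies the time change formula
\citep{OS12,PS18}.

Does every process that obeys this formula come from a tail measure, and does every tail measure
come from a time series? \citet{J19} constructed such a time series in finite dimension.
\citet{DHS18} answered both questions in an abstract setting. Their main result consists of a
bijection between the two objects (their Theorem~2.9) and a realization by the largest particle of
a Poisson system (their Theorem~3.7). For the bijection, they build a measure from auxiliary
weights and obtain its shift invariance by proving that the weights do not matter. For the
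realization, they metrize the space of point measures, characterize the convergence of infinite
measures on that space by Laplace functionals, and deduce that the Poisson process is regularly
varying. They then prove continuity properties of the largest point map and apply a mapping theorem.

A second route to the bijection is Palm theory \citep{P23,L23}. \citet{L23}, who allows locally
compact Abelian index groups, shows that the time change formula is equivalent to
mass-stationarity of the exceedances. He then invokes the characterization of Palm measures of
\citet{M67}, and proves separately that the resulting stationary measure is homogeneous. Further
accounts and extensions are given by \citet{KS20}, \citet{S22}, \citet{BHS22} and \citet{H26}; the
last of these contains a stationary realization theorem for componentwise scaling. Our comparison
of methods refers to the two routes just described, and we have not made a line by line comparison
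with the proofs in these four works.

The aim of this note is to prove both theorems of \citet{DHS18} from basic measure theory and the
standard construction of a Poisson process. In Section~\ref{sec:tail} we cover the nonzero
sequences by the cones $\{\bx_h\neq0\}$. On each cone there is only one candidate for the tail
measure, and the time change formula is equivalent to the agreement of these candidates on the
overlaps. The glued measure inherits homogeneity and shift invariance from its pieces. No weights,
stochastic representation or Palm theory are needed.

In Section~\ref{sec:series} we keep the time series of \citet{DHS18} and replace its analysis. We
write its rescaled law exactly as an integral with respect to the tail measure, in
\eqref{eq:key}, and observe that the integrand converges pointwise. No topology on point measures
is used, and the two appendices of the original paper are not needed.

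The ingredients are classical. The polar formula on $\{\bx_0\ne0\}$ appears in
\citet[Section~2]{PS18}, and \citet[Section~2.2]{H26} uses the same cover to show that a given tail
measure is determined by its local laws. To our recollection, splitting according to the first
nonzero coordinate also underlies the max-stable construction in \citet[Section~4]{J19}.
Lemma~\ref{lem:poisson} is a special case of the Mecke equation for Poisson processes, which
\citet{DEM13} applied to the particles that attain a maximum. The principle that a single large
particle accounts for the tail is stated in \citet{DHS18} and developed in \citet{DTW22}. Our
contribution is only the shorter argument assembled from these ideas.

\section{Tail measures on a measurable cone}
\label{sec:tail}

\subsection{Framework}

Let $\setE$ be a measurable space on which the multiplicative group $(0,\infty)$ acts in a jointly
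measurable way, with a fixed point $0$. Let $\norm{\cdot}:\setE\to[0,\infty)$ be a measurable
function such that $\norm{ux}=u\norm{x}$ for $u>0$, and $\norm{x}=0$ if and only if $x=0$. No
topology is assumed in this section.

We give $\setF=\setE^\Zset$ its product $\sigma$-field $\mcf$. We write $\bzero$ for the zero
sequence and $B$ for the shift, $(B\bx)_h=\bx_{h-1}$. Scalars act coordinatewise, and a cone is a
set that they leave invariant. All sets and functions are understood to be measurable, and
$\mu(f)$ stands for $\int f\,\rmd\mu$. The index $\alpha>0$ is fixed throughout.

\begin{definition}
A shift-invariant tail measure is a measure $\bnu$ on $(\setF,\mcf)$ such that
\[
 \bnu(\{\bzero\})=0\;,\quad \bnu(\norm{\bx_0}>1)=1\;,\quad
 \bnu(uA)=u^{-\alpha}\bnu(A)\;,\quad \bnu(BA)=\bnu(A)
\]
for all $u>0$ and $A\in\mcf$. Its spectral tail process is the process $\bTheta$ with law
\begin{equation}
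 \label{eq:spectral}
 \pr(\bTheta\in A)=\bnu\bigl(\norm{\bx_0}>1,\ \bx/\norm{\bx_0}\in A\bigr)\;,\qquad A\in\mcf\;.
\end{equation}
\end{definition}

The third property is called homogeneity. We say that a process $\bTheta$ is normalized if
$\norm{\bTheta_0}=1$ almost surely, which is the case in \eqref{eq:spectral}. It satisfies the time
change formula if
\begin{equation}
 \label{eq:tcf}
 \esp[H(B^h\bTheta)]=\esp[\norm{\bTheta_h}^\alpha H(\bTheta)]\;,\qquad h\in\Zset\;,
\end{equation}
for every $H:\setF\to[0,\infty)$ that vanishes on $\{\bx_0=0\}$ and satisfies $H(u\bx)=H(\bx)$ for
all $u>0$. By monotone convergence, \eqref{eq:tcf} then also holds for such functions with values
in $[0,\infty]$, with the convention $0\cdot\infty=0$.

\subsection{The time change formula as a compatibility condition}

The cones $U_h=\{\bx_h\neq0\}$, $h\in\Zset$, cover $\setF\setminus\{\bzero\}$. Given a normalized
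process $\bTheta$, define the measures
\begin{equation}
 \label{eq:local}
 \mu_h(A)=\int_0^\infty\pr(rB^h\bTheta\in A)\,\alpha r^{-\alpha-1}\rmd r\;,
 \qquad A\in\mcf\;,\ h\in\Zset\;.
\end{equation}
A change of variable shows that $\mu_h$ is homogeneous, and clearly $\mu_{h+1}(BA)=\mu_h(A)$. Since
coordinate $h$ of $B^h\bTheta$ has norm one, $\mu_h$ is carried by $U_h$. For the same reason,
\begin{equation}
 \label{eq:polar}
 \mu_0\bigl(\norm{\bx_0}>u,\ \bx/\norm{\bx_0}\in A\bigr)=u^{-\alpha}\,\pr(\bTheta\in A)\;,
 \qquad u>0\;,\ A\in\mcf\;.
\end{equation}

\begin{lemma}
\label{lem:overlap}
A normalized process satisfies the time change formula if and only if $\mu_h$ and $\mu_k$ have the
same restriction to $U_h\cap U_k$ for all $h,k\in\Zset$.
\end{lemma}

\begin{proof}
By shifting, it is enough to consider $k=0$. Suppose that the restrictions agree, and let $H$ be as
in \eqref{eq:tcf}. The function $f(\bx)=H(\bx)\ind{\norm{\bx_h}>1}$ vanishes outside $U_h\cap U_0$,
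so $\mu_h(f)=\mu_0(f)$. After integration in $r$, this equality is \eqref{eq:tcf}.

Conversely, assume \eqref{eq:tcf} and let $A\subset U_h\cap U_0$. The function
\[
 G(\bx)=\int_0^\infty\ind{r\bx\in A}\,\alpha r^{-\alpha-1}\rmd r
\]
satisfies $G(u\bx)=u^\alpha G(\bx)$ and vanishes outside the cone $U_h\cap U_0$. Thus
\eqref{eq:tcf} applies to the function $H$ equal to $G(\bx)/\norm{\bx_h}^\alpha$ on $U_h$ and to
zero elsewhere, and
\[
 \mu_h(A)=\esp[G(B^h\bTheta)]=\esp[H(B^h\bTheta)]
 =\esp[\norm{\bTheta_h}^\alpha H(\bTheta)]=\esp[G(\bTheta)]=\mu_0(A)\;.\qedhere
\]
\end{proof}

\subsection{Reconstruction of the tail measure}

List the integers in the order $0,1,-1,2,-2,\dots$, and let $V_h$ be the set of sequences whose
first nonzero coordinate in this order has index $h$. The sets $V_h\subset U_h$ are cones, and they
form a partition of $\setF\setminus\{\bzero\}$. The following is Theorem~2.9 of \citet{DHS18},
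together with a formula for the inverse map.

\begin{theorem}
\label{theo:bijection}
Formula \eqref{eq:spectral} defines a bijection from the shift-invariant tail measures onto the
laws of normalized processes that satisfy the time change formula. Its inverse is given by
\begin{equation}
 \label{eq:glue}
 \bnu(A)=\sum_{h\in\Zset}\mu_h(A\cap V_h)\;,\qquad A\in\mcf\;.
\end{equation}
\end{theorem}

\begin{proof}
Let $\bnu$ be a shift-invariant tail measure with spectral tail process $\bTheta$. By
\eqref{eq:spectral} and homogeneity, \eqref{eq:polar} also holds with $\bnu$ in place of $\mu_0$.
The sets measured in \eqref{eq:polar} are stable under intersection, have finite measure, and
include a sequence increasing to $U_0$. They generate the trace of $\mcf$ on $U_0$, because $\bx$
is the product of $\norm{\bx_0}$ and $\bx/\norm{\bx_0}$. Hence $\bnu=\mu_0$ on $U_0$, and shift
invariance gives
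\begin{equation}
 \label{eq:restriction}
 \bnu(A\cap U_k)=\mu_k(A)\;,\qquad A\in\mcf\;,\ k\in\Zset\;.
\end{equation}
So the measures $\mu_k$ agree on overlaps, and $\bTheta$ satisfies the time change formula by
Lemma~\ref{lem:overlap}. Summing over the partition $(V_h)$ gives \eqref{eq:glue}, which proves
that the map is injective.

Now let $\bTheta$ be any normalized process that satisfies the time change formula, and define
$\bnu$ by \eqref{eq:glue}. This measure does not charge $\bzero$, and it is homogeneous because
the sets $V_h$ are cones. It satisfies \eqref{eq:restriction}, since by Lemma~\ref{lem:overlap}
\[
 \bnu(A\cap U_k)=\sum_{h\in\Zset}\mu_h(A\cap U_k\cap V_h)
 =\sum_{h\in\Zset}\mu_k(A\cap U_k\cap V_h)=\mu_k(A)\;.
\]
The case $k=0$ and \eqref{eq:polar} give \eqref{eq:spectral}, and in particular
$\bnu(\norm{\bx_0}>1)=1$. Finally, $BV_h\subset U_{h+1}$, so \eqref{eq:restriction} yields
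\[
 \bnu(BA)=\sum_{h\in\Zset}\mu_{h+1}\bigl(B(A\cap V_h)\bigr)
 =\sum_{h\in\Zset}\mu_h(A\cap V_h)=\bnu(A)\;.\qedhere
\]
\end{proof}

\begin{remark}
We do not need a stochastic representation of $\bnu$, but \eqref{eq:glue} provides one. Let $K$ be
independent of $\bTheta$ with $p_k=\pr(K=k)>0$ for all $k\in\Zset$. Put
$c=\pr(B^K\bTheta\in V_K)$, so that $c\geq p_0>0$. Let $\bZ$ have the law of
$(c/p_K)^{1/\alpha}B^K\bTheta$ given $B^K\bTheta\in V_K$. Then
\[
 \int_0^\infty\pr(r\bZ\in A)\,\alpha r^{-\alpha-1}\rmd r
 =\sum_{k\in\Zset}\frac{p_k}{c}\cdot\frac{c}{p_k}\,\mu_k(A\cap V_k)=\bnu(A)\;.
\]
\end{remark}

\section{Regularly varying time series with a given tail measure}
\label{sec:series}

\subsection{Regular variation on the sequence space}

From now on $(\setE,d)$ is a separable metric space with its Borel $\sigma$-field, the scalar
multiplication is continuous, and the homogeneous function of Section~\ref{sec:tail} is
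$\norm{x}=d(0,x)$. Completeness, which is assumed in \citet{DHS18}, will not be used. The distance
\[
 d_\setF(\bx,\by)=\sum_{h\in\Zset}2^{-|h|}\bigl(d(\bx_h,\by_h)\wedge1\bigr)
\]
metrizes coordinatewise convergence on $\setF$, and its Borel $\sigma$-field is $\mcf$. We use the
notion of regular variation of \citet{HL06}.

\begin{definition}
\label{def:rv}
A time series $\bX$ is regularly varying with sequence $(a_n)$ and tail measure $\bnu$ if
$n\pr(a_n^{-1}\bX\in C)\to\bnu(C)$ for every Borel set $C$ at positive distance from $\bzero$ such
that $\bnu(\partial C)=0$.
\end{definition}

For an integer $m\geq0$ and $\epsilon>0$, put
\[
 A_{m,\epsilon}=\Bigl\{\bx:\max_{|h|\leq m}\norm{\bx_h}>\epsilon\Bigr\}\;.
\]
Outside this set we have $d_\setF(\bx,\bzero)\leq3\epsilon+2^{1-m}$. Hence every set at positive
distance from $\bzero$ is contained in some $A_{m,\epsilon}$. A shift-invariant tail measure
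satisfies
\begin{equation}
 \label{eq:finite}
 \epsilon^{-\alpha}\leq\bnu(A_{m,\epsilon})\leq(2m+1)\epsilon^{-\alpha}\;,
\end{equation}
and in particular it is $\sigma$-finite.

\subsection{An identity for Poisson point processes}

A point measure is a countable sum of Dirac masses on $\setF$. The space of point measures carries
the $\sigma$-field generated by the maps $\pi\mapsto\pi(A)$. Scalars and shifts act on a point
measure by moving its points. The next lemma is a case of the Mecke equation
\citep[Theorem~4.1]{LP18}, which we prove directly.

\begin{lemma}
\label{lem:poisson}
Let $\Pi$ be a Poisson process with $\sigma$-finite intensity $\mu$, and let $0<\mu(A)<\infty$. If
$g$ is a bounded function such that $g(\pi)=0$ whenever $\pi(A)=0$, then
\[
 \esp[g(\Pi)]=\int_A\esp\left[\frac{g(\Pi+\delta_{\bx})}{1+\Pi(A)}\right]\mu(\rmd\bx)\;.
\]
\end{lemma}

\begin{proof}
Put $\lambda=\mu(A)$. We may take $\Pi=\Pi'+\sum_{i=1}^N\delta_{\xi_i}$, where $\Pi'$ is the part
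of $\Pi$ outside $A$, $N$ is Poisson with mean $\lambda$, the $\xi_i$ have law
$\mu(\cdot\cap A)/\lambda$, and all of these are independent. Let
$c_k=\esp[g(\Pi'+\sum_{i=1}^k\delta_{\xi_i})]$, so that $c_0=0$. The two sides of the identity are
\[
 \sum_{k\geq0}\pr(N=k+1)\,c_{k+1}\qquad\text{and}\qquad
 \sum_{k\geq0}\frac{\lambda\,\pr(N=k)}{k+1}\,c_{k+1}\;,
\]
and they agree term by term.
\end{proof}

\subsection{The largest particle time series}

For a point measure $\pi$, define $T(\pi)\in\setF$ as follows. If there is a level $q>0$ such that
$\pi$ has exactly one point $\by$ with $\norm{\by_h}>q$, counting multiplicity, set
$T(\pi)_h=\by_h$. This value does not depend on $q$. If there is no such level, set $T(\pi)_h=0$.
The map $T$ commutes with scalars and with $B$. It is measurable: for a Borel set
$D\subset\setE\setminus\{0\}$, we have $T(\pi)_h\in D$ if and only if
$\pi(\norm{\bx_h}>q)=\pi(\norm{\bx_h}>q,\ \bx_h\in D)=1$ for some rational $q>0$.

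Let $\bnu$ be a shift-invariant tail measure, let $\Pi$ be a Poisson process with intensity $\bnu$,
and set
\[
 \bX=T(\Pi)\;,\qquad M_h=\sup_{\by\in\Pi}\norm{\by_h}\;.
\]
For each $h$, the nonzero numbers $\norm{\by_h}$, $\by\in\Pi$, form a Poisson process on
$(0,\infty)$ with intensity $\alpha r^{-\alpha-1}\rmd r$. Almost surely they can therefore be
listed in a strictly decreasing sequence. So $M_h<\infty$, and $\bX_h$ is the position at time $h$
of the unique particle of largest norm. Thus $\bX$ is the time series of \citet{DHS18}, and the
following statement contains their Theorem~3.7.

\begin{theorem}
\label{theo:series}
The time series $\bX$ is stationary, and
\begin{equation}
 \label{eq:limit}
 \lim_{u\to\infty}u^\alpha\,\esp[f(u^{-1}\bX)]=\bnu(f)
\end{equation}
for every bounded function $f$ that is continuous at $\bnu$-almost every point and vanishes outside
some $A_{m,\epsilon}$. In particular, $\bX$ is regularly varying with sequence $a_n=n^{1/\alpha}$
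and tail measure $\bnu$.
\end{theorem}

\begin{proof}
Since $B\Pi$ has the law of $\Pi$ and $B\bX=T(B\Pi)$, the series is stationary.

Write $A=A_{m,\epsilon}$. If $\pi(A)=0$, then $T(\pi)\notin A$ and so $f(T(\pi))=0$. The Poisson
process $u^{-1}\Pi$ has intensity $u^{-\alpha}\bnu$, and $T(u^{-1}\Pi)=u^{-1}\bX$.
Lemma~\ref{lem:poisson}, applied to this process and to $g=f\circ T$, gives
\begin{equation}
 \label{eq:key}
 u^\alpha\,\esp[f(u^{-1}\bX)]
 =\int_A\esp\left[\frac{f\bigl(T(u^{-1}\Pi+\delta_{\bx})\bigr)}{1+\Pi(uA)}\right]\bnu(\rmd\bx)\;.
\end{equation}
Fix $\bx$ and a realization of $\Pi$ for which every $M_h$ is finite, and let $u\to\infty$.
\begin{itemize}
\item We have $\Pi(uA)=0$ as soon as $u\epsilon\geq\max_{|h|\leq m}M_h$.
\item If $\bx_h\neq0$, then $T(u^{-1}\Pi+\delta_{\bx})_h=\bx_h$ as soon as $M_h/u<\norm{\bx_h}$.
\item If $\bx_h=0$, then $T(u^{-1}\Pi+\delta_{\bx})_h$ has norm at most $M_h/u$, so it tends to
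$\bx_h$.
\end{itemize}
Thus $T(u^{-1}\Pi+\delta_{\bx})\to\bx$ in $\setF$, and the fraction in \eqref{eq:key} tends to
$f(\bx)$ whenever $f$ is continuous at $\bx$. The fraction is bounded by $\sup|f|$, and
$\bnu(A)<\infty$ by \eqref{eq:finite}. Dominated convergence gives \eqref{eq:limit}. For the last
assertion, take $u=n^{1/\alpha}$ and let $f$ be the indicator of a set $C$ as in
Definition~\ref{def:rv}.
\end{proof}

Taking for $f$ a function of finitely many coordinates shows that each vector
$(\bX_s,\dots,\bX_t)$ is regularly varying, with the projection of $\bnu$ as limit measure. It
remains to identify the spectral tail process of $\bX$ in the sense of \citet{BS09}.

\begin{corollary}
Let $\bTheta$ be a normalized process that satisfies the time change formula. There is a stationary
regularly varying time series $\bX$ such that the law of $\bX/\norm{\bX_0}$ given
$\norm{\bX_0}>u$ converges weakly to the law of $\bTheta$ as $u\to\infty$.
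\end{corollary}

\begin{proof}
Take $\bnu$ from Theorem~\ref{theo:bijection} and $\bX$ from Theorem~\ref{theo:series}. Let
$\varphi$ be bounded and continuous on $\setF$. The function
$f(\bx)=\varphi(\bx/\norm{\bx_0})\ind{\norm{\bx_0}>1}$ vanishes outside $A_{0,1}$. It is continuous
off $\{\norm{\bx_0}=1\}$, which is $\bnu$-null by \eqref{eq:local} and \eqref{eq:restriction}. By
\eqref{eq:limit} and \eqref{eq:spectral},
\[
 \lim_{u\to\infty}u^\alpha\,\esp\bigl[\varphi(\bX/\norm{\bX_0})\ind{\norm{\bX_0}>u}\bigr]
 =\esp[\varphi(\bTheta)]\;.
\]
Dividing by the same relation for $\varphi\equiv1$ gives the result.
\end{proof}

\begin{remark}
For $\setE=[0,\infty)$, the series $\bX$ is the max-stable process with exponent measure $\bnu$, in
the representation of \citet{dH84}.
\end{remark}

\begin{remark}
The proofs use only that $\Zset$ is a countable group. They apply to any countable index group,
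Abelian or not, with $(B^h\bx)_t=\bx_{h^{-1}t}$ and the identity element in the role of time zero.
One defines the sets $V_h$ from an enumeration of the group, replaces $2^{-|h|}$ by positive
summable weights, and replaces the windows $\{|h|\leq m\}$ by nonempty finite sets.
\end{remark}

\end{document}
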